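\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of the characterization of N\"obeling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that any two $n$-dimensional N\"obeling spaces are
homeomorphic. The homeomorphism is the limit of a back-and-forth sequence of
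approximately soft maps. The proof needs no model space, partitions,
$Z$-set unknotting, resolution or shrinking.
\bigskip\\
{\bf Math. Subj. Class.:} 55M10, 54F45.
\end{abstract}

\section{Introduction}

Spaces are separable and metrizable, except for mapping cylinders, which carry
the quotient topology, and their subspaces. Complete means completely
metrizable, covers are open, and $I=[0,1]$. A map is continuous, while a
function need not be. Functions $\alpha,\beta$ into a space with a cover $\cU$
are \emph{$\cU$-close} if each pair $\{\alpha(x),\beta(x)\}$ lies in an element
of $\cU$. We write $\st\cU$ for the cover by the stars $\st(U,\cU)$, $U\in\cU$.

Fix $n\ge0$. An \emph{$n$-dimensional N\"obeling space} is a complete space $X$
of dimension $n$ with two properties:
\begin{itemize}
\item[(i)] maps into $X$ extend from closed subsets of spaces of dimension
$\le n$ to the whole space;
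\item[(ii)] if $B$ is complete, $\dim B\le n$ and $\cU$ is a cover of $X$, then
each map $B\to X$ is $\cU$-close to a closed embedding.
\end{itemize}

\begin{theorem}\label{char}
Any two $n$-dimensional N\"obeling spaces are homeomorphic.
\end{theorem}

The case $n=0$ is classical, and the case $n=1$ is due to Kawamura, Levin and
Tymchatyn \cite{klt}. The general case was proved by Ageev \cite{ag}, Levin
\cite{lev1,lev2} and Nag\'orko \cite{nag}. All three proofs are long, and all
three rest on improving the connectivity of partitions or closed covers. Levin's
proof, like Bestvina's work on Menger compacta \cite{be}, passes through an
unknotting theorem for a model space, a resolution theorem and a shrinking
theorem. The short proof of Toru\'nczyk's infinite-dimensional theorems in
\cite{dlm} also starts from a model space in which $Z$-sets unknot.

We work instead with the following notion (compare \cite{cn}). A map
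$h:Y\to Z$ is \emph{$\cU$-soft}, for a cover $\cU$ of $Z$, if whenever $C$ is a
closed, possibly empty, subset of a complete space $B$ with $\dim B\le n$, and
$\alpha:C\to Y$ and $\beta:B\to Z$ are maps with $h\alpha=\beta|C$, the map
$\alpha$ has an extension $\bar\alpha:B\to Y$ such that $h\bar\alpha$ is
$\cU$-close to $\beta$.

The mapping cylinder $M(\psi)$ of $\psi:A\to Z$ is obtained from
$Z\sqcup(A\times I)$ by identifying $(a,0)$ with $\psi(a)$. In
Section~\ref{sec-cyl} we show that soft maps persist when a cylinder is attached
to the target. As usual, $LC^{n-1}$ means locally connected in dimensions $<n$.

\begin{theorem}\label{cyl}{\bf(Cylinder Theorem)}
Let $Y$ be an $n$-dimensional N\"obeling space, $Z$ a complete $LC^{n-1}$ space,
and $A$ a topological sum of countably many compact polyhedra of dimension
$\le n$. Let $\psi:A\to Z$ be a map and $p:M(\psi)\to Z$ the projection. For
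every cover $\cO$ of $M(\psi)$ there is a cover $\cV$ of $Z$ with this property:
if $h:Y\to Z$ is $\cV$-soft, then there is a $\st\cO$-soft map
$h':Y\to M(\psi)$ such that $ph'$ is $\cO$-close to $h$.
\end{theorem}

In Section~\ref{sec-inv} we deduce that a sufficiently soft map has arbitrarily
soft approximate inverses.

\begin{theorem}\label{inv}{\bf(Inversion Theorem)}
Let $X$ and $Y$ be $n$-dimensional N\"obeling spaces. To every cover $\cU$ of
$Y$ one can assign a cover $\cV$ of $Y$, with $\cV=\{Y\}$ if $\cU=\{Y\}$, so that
the following holds. For every $\cV$-soft map $f:X\to Y$ and every cover $\cW$
of $X$ there is a $\cW$-soft map $g:Y\to X$ such that $fg$ is $\cU$-close to
$\id_Y$.
\end{theorem}

Theorem \ref{char} follows at once. Put $X_i=Y$ for even $i$ and $X_i=X$ for odd
$i$. We construct complete metrics $d_i$ on $X_i$, covers $\cU_i$ of $X_i$ of
$d_i$-mesh $\le2^{-i}$, and $\cV_i$-soft maps $f_i:X_{i+1}\to X_i$, where
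$\cV_i$ is assigned to $\cU_i$ by Theorem \ref{inv}. Start with complete metrics
$d_{-1}$ on $X$ and $d_0\le1$ on $Y$, the covers $\cU_0=\cV_0=\{Y\}$, and any map
$f_0:X\to Y$; it is $\{Y\}$-soft by (i). Given $f_i$, the formula
\[
d_{i+1}(x,x')=d_{i-1}(x,x')+d_i(f_i(x),f_i(x'))
\]
defines a complete compatible metric on $X_{i+1}$. Choose $\cU_{i+1}$, and use
Theorem \ref{inv} to find a $\cV_{i+1}$-soft map $f_{i+1}$ with
$d_i(f_if_{i+1},\id)\le2^{-i}$ in the supremum distance.

Since $f_i$ does not increase distances from $d_{i+1}$ to $d_i$, we have
\[
d_i(f_{i+2},f_i)\le d_i(f_{i+2},f_if_{i+1}f_{i+2})+d_{i+1}(f_{i+1}f_{i+2},\id)
\le2^{-i}+2^{-i-1}.
\]
As $d_i\le d_{i+2}$, the sequence $f_i,f_{i+2},\dots$ converges to a map
$\varphi_i=\varphi_{i+2}$ with $d_i(\varphi_i,f_i)\le2^{1-i}$. Then
\[
d_i(\varphi_i\varphi_{i+1},\id)\le d_i(\varphi_i,f_i)
+d_{i+1}(\varphi_{i+1},f_{i+1})+d_i(f_if_{i+1},\id)\le2^{2-i}.
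\]
Letting $i\to\infty$ through even and through odd values, we see that
$\varphi_0$ and $\varphi_1$ are mutually inverse homeomorphisms.

\medskip
Several ideas are borrowed. The proof of Theorem \ref{inv} follows the plan of
Bryant, Ferry and Mio \cite{bfm}, who deform maps of compact ENRs with a
disjoint disks property to $UV^k$-maps, generalizing a theorem of Bestvina and
Walsh (see also \cite{fe}). In that plan one raises connectivity one dimension
at a time by attaching cells, cancels them with cells of the next dimension, and
maps the original space onto the enlarged one. The nested neighborhoods in
Section~\ref{sec-cyl} and the bookkeeping by finite chains of covers are adapted
from \cite[Section 4]{lev2}. The limit argument above is an approximate
intertwining in the sense of Elliott \cite{el}, and a related back-and-forth
argument occurs in Freedman's work \cite{fr}. What we add is a direct execution
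of the plan in an abstract N\"obeling space, and the observation that applying
it to approximate inverses yields Theorem \ref{char}. No result of the papers
just mentioned is used. Apart from textbook facts on nerves, polyhedra and
cells, we quote only the extension property stated in \ref{scales}.

\section{Auxiliary constructions and properties}

\subsection{Scales}\label{scales}

A space satisfying (i) is $LC^{n-1}$. If $Z$ is a complete $LC^{n-1}$ space,
then every cover $\cU$ of $Z$ has a refinement $\cV$ with the following property
(see \cite[Chapter V]{hu} and \cite[Proposition 4.1.7]{ch}).
\begin{itemize}
\item[(E)] Let $C$ be closed in a complete space $B$ with $\dim B\le n$, and let
$\beta:B\to Z$ be a map. Then every map $C\to Z$ which is $\cV$-close to
$\beta|C$ extends to a map $B\to Z$ which is $\cU$-close to $\beta$.
\end{itemize}
Write $\cV\ll\cU$ if (E) holds and $\st\cV$ refines $\cU$. Such a $\cV$ exists
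for every $\cU$, and $\{Z\}\ll\{Z\}$ if $Z$ satisfies (i). We also use (E) with
$\beta$ constant, to fill in spheres of dimension $<n$, and with $B=L\times I$,
to join two maps of a polyhedron $L$ of dimension $<n$ by a homotopy.

A \emph{scale} on $Z$ is a chain of covers
$\cU_0\ll\cU_1\ll\dots\ll\cU_\omega$. Once a scale is fixed, we call a set
\emph{small} if it lies in an element of $\cU_c$, and two functions \emph{close}
if they are $\cU_c$-close, where the level $c$ is bounded by a number depending
only on $n$. Passing to the star of a small set, using the transitivity of
closeness, or applying (E) raises the level by at most one. In each proof the
number of successive steps of this kind is bounded in terms of $n$; steps made
independently on many simplices or cells count once. We take $\omega$, in
advance, larger than all the levels that occur. Thus close functions are
$\cU_\omega$-close. A scale is built downwards, so $\cU_\omega$ may be
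prescribed.

\begin{lemma}\label{nerve}
Fix a scale on $Z$. Let $B$ be complete with $\dim B\le n$, and let
$\varphi:B\to Z$ be a function such that $B$ has a cover by sets with small
images. Then $\varphi$ is close to a composite of maps $B\to P\to Z$, where $P$
is a locally finite polyhedron of dimension $\le n$.
\end{lemma}

\pf We may assume that the cover is countable, star-finite and of order
$\le n+1$. Let $B\to P$ be a canonical map to its nerve. Send the vertex
corresponding to a set $O$ to a point of $\varphi(O)$. The vertices of each
simplex then go into a small set. Extend over the skeleta in turn, using (E) $n$
times, so that every simplex has a small image. The composite is close to
$\varphi$. \done

\subsection{Soft maps}

Call a map \emph{$(\cU,k)$-soft}, where $k\le n$, if it satisfies the definition
of $\cU$-softness for compact polyhedral pairs $(B,C)$ with $\dim B\le k$. Given
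a scale on $Z$, we have:
\begin{itemize}
\item[(S)] If $h:Y\to Z$ is $\cU_0$-soft and $h\alpha$ is merely close to
$\beta|C$, then $\alpha$ still has an extension $\bar\alpha$ with $h\bar\alpha$
close to $\beta$. The same holds for $(\cU_0,k)$-soft maps and compact
polyhedral pairs of dimension $\le k$.
\end{itemize}
Indeed, by (E) we can replace $\beta$ with a close map that extends $h\alpha$.

\begin{lemma}\label{poly}
Let $X$ and $Y$ be $n$-dimensional N\"obeling spaces. For every cover $\cW$ of
$X$ there is a cover $\cW_0$ of $X$ such that every $(\cW_0,n)$-soft map
$g:Y\to X$ is $\cW$-soft.
\end{lemma}

\pf Take a scale $\cW_0\ll\dots\ll\cW_\omega=\cW$. Let $\alpha:C\to Y$ and
$\beta:B\to X$ satisfy $g\alpha=\beta|C$. Extend $\alpha$ to $\alpha_0:B\to Y$
by (i), and choose a cover $\cG\ll g^{-1}(\cW_0)$ of $Y$. Apply Lemma
\ref{nerve} to $(\alpha_0,\beta):B\to Y\times X$, with a scale ending in the
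product of $\cG$ and $\cW_0$. We get $\pi:B\to P$, $\alpha':P\to Y$ and
$\beta':P\to X$ such that $\alpha'\pi$ is $\cG$-close to $\alpha_0$ and
$\beta'\pi$ is $\cW_0$-close to $\beta$.

Triangulate $P$ so that $g\alpha'$ and $\beta'$ send simplices to small sets.
On the union $Q$ of the simplices meeting $\pi(C)$ these two maps are close.
Apply (S) to the remaining simplices, in $n+1$ rounds according to dimension, to
extend $\alpha'|Q$ to $\gamma:P\to Y$ with $g\gamma$ close to $\beta'$. Now
$\gamma\pi|C=\alpha'\pi|C$ is $\cG$-close to $\alpha$. By (E), $\alpha$ has an
extension $\bar\alpha$ which is $g^{-1}(\cW_0)$-close to $\gamma\pi$, and then
$g\bar\alpha$ is close to $\beta$. \done

\subsection{Pushing off a compact set}

\begin{lemma}\label{push}
Let $A$ be a nonempty compact subset of an $n$-dimensional N\"obeling space $Y$
with metric $d$, and let $\eps>0$. There is a map $s:Y\to Y$ which moves points
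by at most $\eps$, fixes every $y$ with $d(y,A)\ge\eps$, and satisfies
$d(s(Y),A)>0$.
\end{lemma}

\pf Take covers $\cV\ll\cU$ of $Y$ with $\cU$ of mesh $<\eps/4$, and put
$N=\{y:d(y,A)\le\eps/2\}$. By (ii), the projection $N\times\N\to Y$ is
$\cV$-close to a closed embedding. The images of the sets $N\times\{j\}$ are
closed and form a discrete family, so one of them misses $A$. This defines $s$
on $N$. Put $s(y)=y$ if $d(y,A)\ge\eps$, and extend $s$ by (E) to a map
$\cU$-close to $\id_Y$. Points outside $N$ stay at distance $>\eps/4$ from $A$.
\done

\section{Proof of Theorem \ref{cyl}}\label{sec-cyl}

We embed $A$ in $Y$ and stretch a neighborhood of it along the cylinder. The
height in the cylinder will be a very slowly varying function of the distance to
$A$.

Write $M=M(\psi)$, and let $A_i$ be the compact summands of $A$. Take a scale on
$Z$ which ends in the restriction of $\cO$ to $Z$, and let $\cV$ be its first
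cover. Let $h$ be $\cV$-soft. Lift $\psi$ approximately to $Y$ and approximate
the lift by a closed embedding. We may thus regard $A$ as a closed subset of $Y$
with $h|A$ close to $\psi$. Compact polyhedra are ANRs, so the $A_i$ have a
discrete family of closed neighborhoods $N_i$ with retractions
$\rho:N_i\to A_i$. Shrinking the $N_i$, we may assume that $\psi\rho$ is close
to $h$ on $\bigcup N_i$. By (E), $\psi\rho$ extends to a map $h_0:Y\to Z$ close
to $h$.

\medskip\noindent{\bf Constructing $h'$.}
Fix a metric $d$ on $Y$. The following choices are made for each $i$ separately,
and we omit the index $i$ from them. Put $\delta(y)=d(y,A_i)$. Choose $\eta>0$
and an integer $m>6$ such that, if $a,a'\in A_i$, $d(a,a')<\eta$ and
$|t-t'|\le6/m$, then the points $(a,t),(a',t')$ of $M$ lie in one element of
$\cO$, and $\psi(a),\psi(a')$ lie in one element of $\cV$.

Next choose successively $\eps_{-3}>\eps_{-2}>\dots>\eps_{m-1}>0$, and put
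$\eps_j=0$ for $j\ge m$, so that the following hold.
\begin{itemize}
\item[(1)] If $a\in A_i$ and $d(y,a)<\eps_{-3}$, then $y$ is interior to $N_i$
and $d(\rho(y),a)<\eta$.
\item[(2)] For $-3<j<m$ we have $\eps_j\le\eps_{j-1}/2$, and
$\delta(y)\le\eps_j$ implies $d(y,\rho(y))<\eps_{j-1}$.
\item[(3)] Let $-3<j<m$, let $P$ be complete with $\dim P\le n$, and let
$a:P\to A_i$ be a map. Then every map $\alpha$ from a closed subset of $P$ to
$Y$ with $d(\alpha,a)<\eps_j$ extends over $P$ with $d(\alpha,a)<\eps_{j-1}/2$.
\item[(4)] For each $j$ there is a map $s_j:Y\to Y$ which moves points by at
most $\eps_j$, fixes the set $\{\delta\ge\eps_j\}$, and has its image in
$\{\delta\ge\eps_{j+1}\}$.
\end{itemize}
Inequalities between maps are meant pointwise. Conditions (1) and (2) use the
compactness of $A_i$, (3) uses (E) and a Lebesgue number, and (4) uses Lemma
\ref{push}; for $j\ge m-1$ take $s_j=\id$.

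Let $\lambda:N_i\to I$ be the piecewise linear function of $\delta$ which equals
$j/m$ when $\delta=\eps_j$, $0\le j\le m$, is linear in between, and vanishes
when $\delta\ge\eps_0$. Define
\[
h'(y)=(\rho(y),\lambda(y))\ \text{ for }y\in N_i,\qquad
h'(y)=h_0(y)\ \text{ for }y\notin\textstyle\bigcup N_i .
\]
Since $\lambda$ vanishes on the boundary of $N_i$, the function $h':Y\to M$ is
continuous. Moreover $ph'=h_0$ is $\cO$-close to $h$. It remains to show that
$h'$ is $\st\cO$-soft. Let $\alpha:C\to Y$ and $\beta:B\to M$ satisfy
$h'\alpha=\beta|C$.

\medskip\noindent{\bf Lifting over the cylinders.}
Fix $i$. For $1\le j\le m-1$ put
$P_j=\beta^{-1}(A_i\times[j/m,(j+1)/m])$, and write $\beta=(a,t)$ on these sets.
Say that a map $\alpha$ from a closed subset of $P_j$ to $Y$ is
\emph{$c$-placed} in $P_j$ if
\[
d(\alpha,a)<\eps_{j-c}\qquad\text{and}\qquad\delta\alpha\ge\eps_{j+c}.
\]
On $C\cap P_j$ we have $\rho\alpha=a$ and
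$\eps_{j+1}\le\delta\alpha\le\eps_j$, so $\alpha$ is $1$-placed there by (2).
For $1\le c\le3$, a $c$-placed map extends to a $(c+1)$-placed map on all of
$P_j$: extend it by (3), and compose with $s_{j+c}$, which fixes the given
values.

Extend $\alpha$ in this way over the sets $P_j$ with $j$ even, which are
pairwise disjoint. These extensions are $2$-placed. For odd $j$, the part of
$\alpha$ now defined in $P_j$ is $3$-placed, so we can extend again. As a result
$\alpha$ is $4$-placed on every $P_j$. Hence $d(\rho\alpha,a)<\eta$ by (1), and
$|\lambda\alpha-t|\le5/m$. Therefore $h'\alpha$ is $\cO$-close to $\beta$ on
every $P_j$.

Do this for all $i$. The sets $\beta^{-1}(A_i\times[1/m,1])$ form a discrete
family of closed sets. If $B_+$ is their union, then $\alpha$ is now defined and
continuous on $C\cup B_+$.

\medskip\noindent{\bf Lifting over the base.}
Put
\[
B_0=\beta^{-1}\Big(Z\cup\bigcup_iA_i\times[0,1/m]\Big),\qquad
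C_0=B_0\cap(C\cup B_+).
\]
These sets are closed and $B=B_0\cup B_+$. The map $h_0\alpha$ equals $p\beta$
on $C$, and is $\cV$-close to $p\beta$ on $B_+$ by the choice of $\eta$. By (S),
$\alpha|C_0$ extends to $\gamma:B_0\to Y$ with $h_0\gamma$ close, and hence
$\cO$-close, to $p\beta$.

Let $s:Y\to Y$ be the map which equals the corresponding $s_5$ on each $N_i$ and
the identity elsewhere. If $x\in C_0$ and $\alpha(x)\in N_i$, then either
$x\in C$ and $\lambda\alpha(x)\le1/m$, or $x\in P_1$. In both cases
$\delta\alpha(x)\ge\eps_5$. So $s\gamma$ also extends $\alpha|C_0$, and we put
$\alpha=s\gamma$ on $B_0$.

The map $h's$ is $\cO$-close to $h_0$. Indeed, they agree outside
$\bigcup N_i$. For $y\in N_i$ we have $\lambda s(y)\le6/m$, and either $s(y)=y$
or $d(s(y),\rho(y))<\eps_5+\eps_4<\eps_{-3}$; in both cases
$d(\rho s(y),\rho(y))<\eta$. Thus on $B_0$ consecutive maps in the list
$h's\gamma$, $h_0\gamma$, $p\beta$, $\beta$ are $\cO$-close, and so $h'\alpha$
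is $\st\cO$-close to $\beta$. \done

\section{Proof of Theorem \ref{inv}}\label{sec-inv}

By Lemma \ref{poly}, it is enough to prove the case $k=n$ of the following
statement.

\begin{proposition}\label{ind}
Let $X$ and $Y$ be $n$-dimensional N\"obeling spaces and $0\le k\le n$. To every
cover $\cU$ of $Y$ one can assign a cover $\cV$ of $Y$, with $\cV=\{Y\}$ if
$\cU=\{Y\}$, so that the following holds. For every $\cV$-soft map $f:X\to Y$
and every cover $\cW$ of $X$ there are maps $g:Y\to X$ and $e:X\to Y$ such that
$g$ is $(\cW,k)$-soft, $ge=\id_X$, and $fg$ is $\cU$-close to $\id_Y$.
\end{proposition}

\pf We use induction on $k$. Take a scale $\cU_0\ll\dots\ll\cU_\omega=\cU$ on
$Y$, with all terms equal to $\{Y\}$ if $\cU=\{Y\}$. For this scale we say
\emph{bounded} and \emph{near} in place of small and close, keeping the latter
words for a scale on $X$.

For $k=0$ put $\cV=\cU_0$. Let $e$ be a closed embedding which is $\cU_0$-close
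to $f$. Then $fe^{-1}$ is near the inclusion $e(X)\subset Y$. By (S), $e^{-1}$
extends to $g:Y\to X$ with $fg$ near $\id_Y$. Being onto, $g$ is $(\cW,0)$-soft.

Let $1\le k\le n$, and let $\cV$ be the cover assigned to $\cU_0$ in the case
$k-1$. Given $f$ and $\cW$, take a scale $\cW_0\ll\dots\ll\cW_\omega$ on $X$
whose last term refines both $\cW$ and $f^{-1}(\cU_0)$. The induction hypothesis
gives a $(\cW_0,k-1)$-soft map $g$ and a map $e$ such that $ge=\id_X$ and $fg$
is near $\id_Y$. The map $f$ takes small sets to bounded sets and close
functions to near functions. Hence the $g$-preimage of a small set is bounded.
Also, $eg$ is near $(fg)eg=fg$, and therefore near $\id_Y$.

We shall attach two mapping cylinders, $Y\subset Z_1\subset Z_2$, and extend $g$
to a function $F:Z_2\to X$. The first cylinder fills in the $(k-1)$-spheres with
small images. It creates new lifting problems, and the second cylinder solves
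these. Theorem \ref{cyl} then carries $F$ back to $Y$. We call a homotopy
\emph{short} if the image of each of its tracks under $F$ (on $Y$, under $g$) is
small.

\medskip\noindent{\bf The first cylinder.}
Let $D$ be the $k$-ball and let $E=(\partial D\times I)\cup(D\times\{1\})$, a
$k$-cell in the boundary of $D\times I$. Let $\cS$ be the set of maps
$u:\partial D\to Y$ such that $gu(\partial D)$ lies in an element of $\cW_1$.
Choose a sequence $u_1,u_2,\dots$ which is dense in $\cS$ in the uniform
topology, and a cover $\cG\ll g^{-1}(\cW_0)$ of $Y$. Each $u\in\cS$ is
$\cG$-close to some $u_i$. By (E), it is joined to this $u_i$ by a short
homotopy.

By (E), $gu_i$ extends to $b_i:D\to X$ with small image. The maps $u_i$ and
$egu_i$ take their values in the $g$-preimage of one small set. So, by (E)
again, there is a homotopy $H_i$ in $Y$ from $u_i$ to $egu_i$ with bounded
image. The homotopy $egH_i$ begins and ends at $egu_i$. Define an extension
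$a_i:D\to Y$ of $u_i$ by placing, from the boundary inwards, first $H_i$, then
$egH_i$ reversed, and then $eb_i$. The set $a_i(D)$ is bounded.

The map $ga_i$ consists of $gH_i$, then $gH_i$ reversed, and then $b_i$.
Cancelling the first two pieces gives a homotopy $G_i:D\times I\to X$ from
$ga_i$ to $b_i$, relative to $\partial D$ and inside $ga_i(D)$. Thus
\begin{equation}\label{G}
G_i(E)\text{ is small},\qquad a_i(D)\cup fG_i(D\times I)\text{ is bounded}.
\end{equation}

By (ii), choose a closed embedding $\psi_1:D\times\N\to Y$ which is $\cG$-close
to $(x,i)\mapsto a_i(x)$. Let $Z_1=M(\psi_1)$, with projection $p_1:Z_1\to Y$.
Then $Z_1$ is a closed subset of $Y\times I$, so it is complete. It is also
$LC^{n-1}$: off $Y$ it is locally a polyhedron, and a basic neighborhood
$Z_1\cap(O\times[0,\tau))$ of a point of $Y$ deforms vertically onto $O$.

Let $B_i\subset Z_1$ be the $i$-th copy of $D\times I$, let $E_i\subset B_i$ be
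the copy of $E$, and put $Y_1=Y\cup\bigcup E_i$. Regard $G_i$ as a map on $B_i$,
and define $F=g$ on $Y$ and $F=G_i$ on $B_i\setminus Y$. The function $F$ need
not be continuous, but it is close to $G_i$ on all of $B_i$. In particular
$F(E_i)$ is small. The attaching map of $E_i$ is $\cG$-close to $u_i$, so the two
are joined by a short homotopy. Consequently
\begin{equation}\label{fill}
\text{every }u\in\cS\text{ extends to a map }D\to Y_1\text{ with small }
F\text{-image}.
\end{equation}

\medskip\noindent{\bf A lifting criterion.}
Let $T$ be a space containing $Y_1$, with $F$ extended to a function on $T$.
Consider two conditions.
\begin{itemize}
\item[(A)] Every map into $T$ from a compact polyhedron of dimension $<k$ is
joined by a short homotopy to a map into $Y$.
\item[(B)] If $(K,L)$ is a compact polyhedral pair with $\dim K\le k$, and
$\alpha:L\to T$ and $\beta:K\to X$ are maps with $F\alpha$ close to $\beta|L$,
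then $\alpha$ extends to $\bar\alpha:K\to T$ with $F\bar\alpha$ close to $\beta$.
\end{itemize}
We claim that (A) implies (B). Removing from $K$ and $L$ the interiors of the
$k$-simplices of $L$, we may assume that $\dim L<k$. Let $\alpha_t$ be a short
homotopy from $\alpha_0=\alpha$ to $\alpha_1:L\to Y$. By (E), $g\alpha_1$
extends to a map $\beta':K\to X$ close to $\beta$. Subdivide $K$ so that $\beta$
and $\beta'$ send each simplex into an element of $\cW_0$.

Since $g$ is $(\cW_0,k-1)$-soft, $\alpha_1$ extends to a map of the
$(k-1)$-skeleton into $Y$ with $g\alpha_1$ $\cW_0$-close to $\beta'$. As
$\st\cW_0$ refines $\cW_1$, the restriction of $\alpha_1$ to the boundary of any
$k$-simplex belongs to $\cS$. Note that this holds whatever the levels in the
hypotheses of (A) and (B). By (\ref{fill}), $\alpha_1$ extends to a map
$K\to Y_1$ with $F\alpha_1$ close to $\beta$.

The maps $\alpha_1$ and $\alpha_t$ together define a map
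$\Phi:(K\times\{1\})\cup(L\times I)\to T$. Let $R$ be the standard retraction of
$K\times I$ onto the domain of $\Phi$; it takes $\Delta\times I$ into itself for
every simplex $\Delta$. Then $\bar\alpha(x)=\Phi R(x,0)$ extends $\alpha$, and
$F\bar\alpha$ is close to $\beta$. This proves the claim.

A map from a compact polyhedron of dimension $<k$ can be pushed off attached
cells of a given dimension $\ge k$ by a homotopy whose nonconstant tracks each
lie in one closed cell. The space $Y_1$ is obtained from $Y$ by attaching the
$k$-cells $E_i$, which have small $F$-images. So $Y_1$ satisfies (A), and hence
(B).

\medskip\noindent{\bf The second cylinder.}
Fix $i$ and identify $B_i$ with the unit ball of $\mathbb{R}^{k+1}$. Its
boundary sphere is $\Sigma_i=B_i\cap Y_1$. Choose radii
$1=r_0>r_1>\dots>r_l>0$, $l\ge1$, and a triangulation of $\Sigma_i$ such that
$G_i$ sends into elements of $\cW_0$ the central ball of radius $r_l$ and all
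the prisms
\[
\{rx:\ x\in\Delta,\ r_j\le r\le r_{j-1}\},\qquad
\Delta\text{ a $k$-simplex of }\Sigma_i,\quad1\le j\le l .
\]
Let $S_i$ be the $(k-1)$-skeleton of $\Sigma_i$, and put
\[
\Gamma_i=\{rx:\ x\in S_i,\ r_l\le r\le1\}\cong S_i\times[r_l,1].
\]
Then $\Gamma_i\cap Y_1=S_i$. The ball $B_i$ is obtained from
$\Sigma_i\cup\Gamma_i$ by attaching the $k$-cells $r_j\Delta$, $j\ge1$, and then
$(k+1)$-cells, namely the prisms and the central ball. All these cells have
small $F$-images.

By (B) for $Y_1$, the inclusion $S_i\subset Y_1$ extends to a map
$w_i:\Gamma_i\to Y_1$ with $Fw_i$ close to $G_i|\Gamma_i$. We now join each
point $x\in\Gamma_i$ to $w_i(x)$ by a segment. Precisely, put
\[
A_i=(\Gamma_i\times\{0,1\})\cup(S_i\times I)\subset\Gamma_i\times I,
\]
and define $\psi_2:\bigsqcup A_i\to Z_1$ by
\[
\psi_2(x,0)=x,\qquad\psi_2(x,1)=w_i(x),\qquad
\psi_2(x,t)=x\ \text{ for }x\in S_i .
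\]
Let $Z_2$ be obtained from $Z_1$ by attaching all the $\Gamma_i\times I$ along
$\psi_2$. The pair $(\Gamma_i\times I,A_i)$ is the product of $S_i$ with a
square and the union of three of its sides. It is therefore homeomorphic to
$(A_i\times I,A_i\times\{0\})$ by a homeomorphism which is the identity on
$A_i$. Thus $Z_2=M(\psi_2)$, and $\dim A_i=k\le n$. Let $p_2:Z_2\to Z_1$ be the
projection and put $p=p_1p_2$.

On the new points of $\Gamma_i\times I$ put $F(x,t)=G_i(x)$. Note that on $A_i$
the function $F\psi_2$ is close to $(x,t)\mapsto G_i(x)$.

\medskip\noindent{\bf Three properties of $F:Z_2\to X$.}

\smallskip
1) \emph{$Z_2$ satisfies {\rm(A)}, and hence {\rm(B)}.} Take a map into $Z_2$
from a compact polyhedron of dimension $<k$. Push it off the $(k+1)$-cells and
then off the $k$-cells of the balls $B_i$ listed above. Its image now lies in
the union of $Y_1$ and the images of the sets $\Gamma_i\times I$. This union
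deforms onto $Y_1$: keep $Y_1$ fixed and slide $(x,t)$ to $(x,1)=w_i(x)$. The
deformation is well defined because $\Gamma_i\cap Y_1=S_i$ and $\psi_2$
collapses the segments over $S_i$. Finally push the map off the cells $E_i$. All
four homotopies are short.

\smallskip
2) \emph{$fF$ is near $p$.} On $Y$ this says that $fg$ is near $\id_Y$. On $B_i$
it follows from (\ref{G}), since $p(B_i)=\psi_1(D\times\{i\})$ and
$\psi_1(\cdot,i)$ is near $a_i$. On the new points of $\Gamma_i\times I$, both
$F$ and $Fp_2$ are close to functions with values in $G_i(B_i)$. As $fG_i(B_i)$
is bounded, $fF$ is near $fFp_2$ there, and $fFp_2$ is near $p_1p_2$ by the
cases already treated.

\smallskip
3) \emph{$Z_2$ has a cover by sets with small $F$-images.} This holds for $Y$,
and it passes from $Y$ to $Z_1$ and from $Z_1$ to $Z_2$ by the same argument. In
both cases we attach cylinders $A\times I$, with $A$ compact, by a map $\psi$. On
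$A\times(0,1]$ the function $F$ agrees with a map $G:A\times I\to X$ such that
$G(\cdot,0)$ is close to $F\psi$. So $F$ is continuous at the new points. Let
$O$ be an open subset of the base with $F(O)$ small. For each cylinder choose
$\tau>0$ so that the sets $G(\{a\}\times[0,\tau])$ refine $\cW_0$, and add
$(A\cap\psi^{-1}(O))\times(0,\tau)$ to $O$. The result is open and has small
$F$-image.

\medskip\noindent{\bf Returning to $Y$.}
By 3), there is a cover $\cO$ of $Z_2$ whose elements have small $F$-images and
bounded $p$-images. Let $\cV'$ be the cover of $Z_1$ which Theorem \ref{cyl}
provides for $\psi_2$ and $\cO$. Choose a cover $\cO'$ of $Z_1$ such that
$\st\cO'$ refines $\cV'$ and $\cO$. Theorem \ref{cyl}, applied to $\psi_1$,
$\cO'$ and $\id_Y$, gives a $\cV'$-soft map $h_1:Y\to Z_1$ with $p_1h_1$ near
$\id_Y$. Applied to $\psi_2$, $\cO$ and $h_1$, it gives a $\st\cO$-soft map
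$h_2:Y\to Z_2$ with $p_2h_2$ $\cO$-close to $h_1$. In particular $ph_2$ is near
$\id_Y$.

By Lemma \ref{nerve}, the function $Fh_2$ is close to a map $g_1:Y\to X$. Since
$h_2$ is $\st\cO$-soft, there is a map $e_1:X\to Y$ such that $h_2e_1$ is
$\st\cO$-close to $e:X\to Y\subset Z_2$. Then $g_1e_1$ is close to
$Fe=ge=\id_X$. Let $e'$ be a closed embedding which is $g_1^{-1}(\cW_0)$-close
to $e_1$. The map $(e')^{-1}$ is close to $g_1|e'(X)$, so by (E) it extends to a
map $g':Y\to X$ close to $g_1$, and hence close to $Fh_2$.

We check that $g'$ and $e'$ are as required. Clearly $g'e'=\id_X$. The map $fg'$
is near $fFh_2$, which by 2) is near $ph_2$, which is near $\id_Y$. So $fg'$ is
$\cU$-close to $\id_Y$.

Finally, let $(K,L)$ be a compact polyhedral pair with $\dim K\le k$, and let
$\alpha:L\to Y$ and $\beta:K\to X$ satisfy $g'\alpha=\beta|L$. Then $Fh_2\alpha$
is close to $\beta|L$. By 1), $h_2\alpha$ extends to $\gamma:K\to Z_2$ with
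$F\gamma$ close to $\beta$. By the softness of $h_2$, the map $\alpha$ extends
to $\bar\alpha:K\to Y$ with $h_2\bar\alpha$ $\st\cO$-close to $\gamma$. Then
$g'\bar\alpha$ is close to $Fh_2\bar\alpha$, hence to $F\gamma$, and hence to
$\beta$. Thus $g'$ is $(\cW,k)$-soft. This completes the induction, and with it
the proofs of Theorems \ref{inv} and \ref{char}. \done

\begin{thebibliography}{99}

\bibitem{ag} S. M. Ageev, Axiomatic method of partitions in the theory of
N\"obeling spaces, I--III, Mat. Sb. 198 (2007), no. 3, 3--50; no. 5, 3--32;
no. 7, 3--30.

\bibitem{be} M. Bestvina, Characterizing $k$-dimensional universal Menger
compacta, Mem. Amer. Math. Soc. 71 (1988), no. 380.

\bibitem{bfm} J. Bryant, S. Ferry and W. Mio, $UV^k$-mappings on homology
manifolds, Algebr. Geom. Topol. 13 (2013), 2141--2170.

\bibitem{ch} A. Chigogidze, Inverse Spectra, North-Holland, Amsterdam, 1996.

\bibitem{cn} A. Chigogidze and A. Nag\'orko, Near-homeomorphisms of N\"obeling
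manifolds, arXiv:0706.2773.

\bibitem{dlm} J. J. Dijkstra, M. Levin and J. van Mill, A short proof of
Toru\'nczyk's characterization theorems, Proc. Amer. Math. Soc. 145 (2017),
901--914.

\bibitem{el} G. A. Elliott, On the classification of $C^*$-algebras of real rank
zero, J. Reine Angew. Math. 443 (1993), 179--219.

\bibitem{fe} S. Ferry, Constructing $UV^k$-maps between spheres, Proc. Amer.
Math. Soc. 120 (1994), 329--332.

\bibitem{fr} M. H. Freedman, The topology of four-dimensional manifolds,
J. Differential Geom. 17 (1982), 357--453.

\bibitem{hu} S.-T. Hu, Theory of Retracts, Wayne State University Press,
Detroit, 1965.

\bibitem{klt} K. Kawamura, M. Levin and E. D. Tymchatyn, A characterization of
1-dimensional N\"obeling spaces, Topology Proc. 22 (1997), 155--174.

\bibitem{lev1} M. Levin, A $Z$-set unknotting theorem for N\"obeling spaces,
arXiv:math/0510571.

\bibitem{lev2} M. Levin, Characterizing N\"obeling spaces, arXiv:math/0602361.

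\bibitem{nag} A. Nag\'orko, Characterization and topological rigidity of
N\"obeling manifolds, Mem. Amer. Math. Soc. 223 (2013), no. 1048.

\end{thebibliography}

\end{document}
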